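\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\br}{\mathbf r}
\newcommand{\ve}{\varepsilon}
\newcommand{\tu}{\tilde u}
\numberwithin{equation}{section}

\begin{document}

\title[Large BV solutions with logistic growth]{Large BV solutions and their exact decay for a hyperbolic system of balance laws with logistic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the smallness and weighted decay hypotheses from a theorem of Chen and Zeng on a $2\times2$ chemotaxis system with logistic growth. The data may be any integrable BV perturbation of the equilibrium that stays away from vacuum and does not open one at a jump. We construct a global entropy solution and show that it approaches a solution of the heat equation in $L^1$ and in total variation. If the mass $M$ is nonzero, the total variation is asymptotic to $|M|/\sqrt{\pi t}$. The earlier bound, for small data, was $O(t^{-1/4})$. We prove uniqueness when the initial jumps are small, and also when the data satisfy a one-sided Lipschitz condition. An example shows that the positive lower bound on the density cannot be dropped.
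\end{abstract}

\maketitle

\section{Introduction}

This paper concerns large solutions of the system
\begin{equation}\label{KS}
v_t+u_x=0,\qquad u_t+(uv)_x=u(1-u),
\end{equation}
for $U=(v,u)$, with data that tend to the equilibrium $U_e=(0,1)$ at infinity:
\begin{equation}\label{ID}
U(x,0)=U_0(x)=(v_0,u_0)(x),\qquad x\in\R .
\end{equation}
The system comes from the Othmer--Stevens chemotaxis model \cite{OS}. Here $u$ is the density of cells that grow logistically and do not diffuse, and $v$ is the logarithmic gradient of a chemical signal. See \cite{CZ} for the derivation.

The BV theory of dissipative balance laws goes back to Dafermos and Hsiao \cite{DH}, who adapted Glimm's method \cite{Glimm}. Dafermos \cite{D06,D13} extended it to partially dissipative sources. The closest work to ours is that of Chen and Zeng \cite[Theorem 1.1]{CZ}. They assume that $TV\,U_0$ and $\int(1+x^2)|U_0-U_e|^2dx$ are small, and that $U_0-U_e=O(|x|^{-r})$ with $r>3/2$. They obtain a unique small global BV solution, and
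\begin{equation}\label{old}
TV\,v+TV\,u+\|v-\theta\|_1+\|u-1\|_1\le C(1+t)^{-1/4}.
\end{equation}
Here $\|\cdot\|_p$ is the norm of $L^p(\R)$, and
\[
\theta=M\,\Gamma(\cdot,t+1),\qquad M=\int v_0\,dx,\qquad \Gamma(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}.
\]

For $2\times2$ systems, small variation can often be replaced by small amplitude \cite{GL,HJ}. Results for large amplitude, such as Nishida's \cite{N}, depend on special structure. For \eqref{KS} without the source, the Riemann problem is studied in \cite{R,WH}, and the Riemann invariants and invariant regions in \cite{TW}. Those regions are unbounded in $\{u>0\}$, so they do not bound the amplitude.

Our goal is to remove the smallness assumptions and to find the true decay rates. We assume
\begin{equation}\label{nv}
\begin{gathered}
U_0-U_e\in L^1\cap BV,\qquad \inf u_0>0,\qquad\text{and at no point $x$ are both}\\
v_0(x-)\le-2\sqrt{u_0(x-)/3}\quad\text{and}\quad v_0(x+)\ge2\sqrt{u_0(x+)/3}.
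\end{gathered}
\end{equation}
At an excluded jump, the solution of the Riemann problem reaches the vacuum $u=0$. Define
\[
\cM(U)=\begin{pmatrix}v&u\\u&uv\end{pmatrix},\qquad \Theta(\cdot,t)=\Gamma(\cdot,t+1)*v_0 .
\]
We call a weak solution \emph{admissible} if it is continuous in $t\ge0$ with values in $L^1_{\rm loc}$, takes values in a compact subset of $\{u>0\}$, and satisfies
\begin{equation}\label{ol}
\partial_x\cM(U(\cdot,t))\le C(1+t^{-1})I,\qquad t>0,
\end{equation}
as symmetric matrices of distributions. We call it \emph{semiconcave} if the right side can be replaced by $CI$. An admissible solution has locally bounded variation for $t>0$, and its shocks satisfy the Lax condition (Section 2).

\begin{theorem}\label{main}
Under \eqref{nv}, the problem \eqref{KS}--\eqref{ID} has an admissible solution on $\R\times[0,\infty)$ such that, with $C$ depending on the data,
\begin{align}
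TV(v-\Theta)+TV\,u+\|u-1+\Theta_x\|_1&\le C(1+t)^{-1},\label{m1}\\
\|v-\Theta\|_1&\le C(1+t)^{-1/2}.\label{m2}
\end{align}
Consequently $\|v-\theta\|_1\to0$ and
\begin{equation}\label{m3}
\lim_{t\to\infty}\sqrt{\pi t}\,(TV\,v+TV\,u)=\lim_{t\to\infty}\sqrt{\pi t}\,\|u-1\|_1=|M|.
\end{equation}
If also $|x|^\alpha v_0\in L^1$ with $0<\alpha\le1$, then
\begin{equation}\label{m4}
\|v-\theta\|_1+\|u-1\|_1\le C(1+t)^{-\alpha/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{uniq}
Assume \eqref{nv}.

{\rm(a)} There is at most one semiconcave solution. If $\partial_x\cM(U_0)\le CI$, the solution in Theorem \ref{main} can be taken semiconcave.

{\rm(b)} For every compact convex $K\subset\{u>0\}$ there are $\delta_1,\delta_2>0$ with the following property. If $U_0$ takes values in $K$, at most one admissible solution satisfies
\begin{equation}\label{tame}
\limsup_{t\downarrow0}\ \sup_x TV\big(U(\cdot,t);(x-r,x+r)\big)<\delta_1\quad\text{for some }r>0.
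\end{equation}
If every jump of $U_0$ is smaller than $\delta_2$, in particular if $U_0$ is continuous, the solution in Theorem \ref{main} can be taken to satisfy \eqref{tame}.
\end{theorem}

For sufficiently small data as in \cite{CZ}, our solution is theirs, and their hypotheses allow some $\alpha>1/2$. Thus the rates in \eqref{old} are improved even for small data. When $M\ne0$, \eqref{m3} shows that the rate $t^{-1/2}$ is optimal, both for the total variation and in \eqref{m4}. The theorem fails if one only assumes $u_0>0$.

\begin{proposition}\label{ex}
There are data with $v_0=0$, $u_0>0$ and $u_0-1\in BV$ compactly supported, for which every bounded weak solution with $u\ge0$ satisfies $t^{-1}\int_0^tTV\,v(\cdot,s)\,ds\to\infty$ as $t\downarrow0$.
\end{proposition}

We do not treat the jumps excluded in \eqref{nv}. We also do not prove uniqueness for large initial jumps outside case (a), or among solutions that are not known to satisfy \eqref{ol}.

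Our approach uses no Glimm functional. Inequality \eqref{ol} is a matrix form of Oleinik's condition \cite{O}, and we build it into a random choice scheme. For smooth solutions of the Euler equations, G.~Chen \cite{C} bounded rarefaction through an invariant domain for gradient variables, also with a small power of the density as a weight. We use the same idea across shocks of any strength. Classes of data preserved by wave interactions appear in \cite{JS}, and uniqueness under one-sided conditions in \cite{LX}. Our $L^1$ estimates apply ideas of \cite{BLY,HL} directly to exact solutions. For decay we apply Dafermos' redistribution of damping \cite{D06}, also used in \cite{CZ}, to high frequencies only. Low frequencies are handled by the linear Green's function, as for smooth solutions \cite{BHN}.

Section 2 collects basic facts. Section 3 constructs the solution. Section 4 contains the $L^1$ estimates and uniqueness. Section 5 bounds the total variation and completes the proofs.

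\section{Basic setup}

Write $F(U)=(u,uv)$ and $g(u)=u(1-u)$. For $u>0$ the eigenvalues of $F'(U)$ are $\lambda_+=a$ and $\lambda_-=-b$, where $a,b>0$, $a-b=v$ and $ab=u$. The eigenvectors are $\br(\lambda_\pm)$, with $\br(\lambda)=(1,\lambda)^t$. We have
\begin{equation}\label{chi}
\chi_s(U):=u+sv-s^2=(a-s)(b+s),\qquad da=\frac{du+a\,dv}{a+b}.
\end{equation}
The Riemann invariants $w=\sqrt b\,(3a-b)$ and $z=\sqrt a\,(3b-a)$ satisfy
\begin{equation}\label{wz}
dw=\frac{3(du+b\,dv)}{2\sqrt b},\qquad dz=\frac{3(du-a\,dv)}{2\sqrt a}.
\end{equation}
Since $-z+iw=(\sqrt a+i\sqrt b)^3$, they map $\{u>0\}$ diffeomorphically onto $\{\max(w,z)>0\}$. The reflection $(x,v)\mapsto(-x,-v)$ preserves \eqref{KS} and \eqref{ol}, and exchanges the two families.

For two states $U_1,U_2$, a bar denotes evaluation at their mean. As $F$ is quadratic,
\begin{equation}\label{pi}
U_2-U_1=\sum_\pm\pi_\pm\br(\bar\lambda_\pm)\quad\Longrightarrow\quad
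\cM(U_2)-\cM(U_1)=\sum_\pm\pi_\pm\br(\bar\lambda_\pm)\br(\bar\lambda_\pm)^t.
\end{equation}
We write $U_1\succeq U_2$ if $\cM(U_1)\ge\cM(U_2)$. This is a partial order.

Brackets denote a right value minus a left value. A Rankine--Hugoniot jump $(U_L,U_R)$ has speed $s=\bar a$ or $s=-\bar b$, and
\begin{equation}\label{RH}
\begin{gathered}
{}[\cM]=[v]\,\br(s)\br(s)^t,\qquad u_L=s(s-v_R),\qquad u_R=s(s-v_L),\\
\chi_s(U_R)=-\chi_s(U_L)=[u]=s[v].
\end{gathered}
\end{equation}
By \eqref{chi}, the Lax condition is equivalent to $[v]<0$, hence to $U_L\succeq U_R$. Such a jump is a $2$-shock if $s>0$ and a $1$-shock if $s<0$. The state \emph{behind} it is $U_L$ in the first case and $U_R$ in the second.

\begin{lemma}\label{shock}
{\rm(i)} The quantities $w$, $z$ and $u-\kappa v^2$, $0\le\kappa\le\frac12$, are at least as large behind a shock as ahead of it.

{\rm(ii)} Shocks dissipate the entropy $\eta=\frac12v^2+u\ln u-u+1$, whose flux is $uv\ln u$.

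{\rm(iii)} If $U_L\succeq U_R$, there is a unique $U_M$ such that $(U_L,U_M)$ is a $1$-shock and $(U_M,U_R)$ is a $2$-shock, either possibly of zero strength.
\end{lemma}

\begin{proof}
The left states of $2$-shocks with right state $U_R$ form the curve $v=s-u_R/s$, $u=s(s-v_R)$, $s\ge a_R$. Both coordinates increase to infinity, and $u'-av'=(s-a)^2/s$. By \eqref{wz}, $w$ and $z$ increase along the curve. Also $[u-\kappa v^2]=(\bar a-2\kappa\bar v)[v]\le0$. Reflection completes (i).

By \eqref{RH}, $[uv\ln u]-s[\eta]=u_Lu_R(\sinh y-y)/s$ with $y=[\ln u]$. Since $y/s<0$, (ii) follows.

Write the curve above as $v=\gamma_R(u)$, $u\ge u_R$. The right states of $1$-shocks from $U_L$ form a decreasing graph $v=\gamma_L(u)$, $u\ge u_L$. By reflection assume $u_L\ge u_R$. By \eqref{pi}, $U_L\succeq U_R$ gives $u_L-u_R\le\bar a(v_L-v_R)$. The right side increases with $v_L\ge v_R$, and equality holds at $v_L=\gamma_R(u_L)$. So $\gamma_L(u_L)\ge\gamma_R(u_L)$, and the graphs meet exactly once.
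\end{proof}

Suppose that $U(x)$ is bounded and $\partial_x\cM\le\mu I$. The nonnegative matrix measure $\mu I-\partial_x\cM$ is controlled by its trace. Moreover $\cM-\mu xI$ is nonincreasing, so it lies between its means over $(x,x+r)$ and $(x-r,x)$. Hence, for intervals $J$ and constant states $U_*$ in a bounded set,
\begin{equation}\label{loc}
TV(U;J)\le C(1+\mu|J|),\qquad |U(x\pm)-U_*|\le C\mu r+\frac Cr\int_{x-r}^{x+r}|U-U_*|\,dy.
\end{equation}

An admissible solution is therefore locally BV in $(x,t)$ for $t>0$. We use the BV chain rule \cite{AFP}, treating jump parts and diffuse (absolutely continuous plus Cantor) parts separately. Jump parts are written as densities with respect to $dt$ along the jump set. By \eqref{ol} all jumps are shocks. The diffuse parts have the form
\begin{equation}\label{dif}
U_x=\sum_\pm p_\pm\br(\lambda_\pm),\qquad U_t=-\sum_\pm\lambda_\pm p_\pm\br(\lambda_\pm)+(0,g).
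\end{equation}
The diffuse part of $\partial_x\cM$ is $\sum p_\pm\br(\lambda_\pm)\br(\lambda_\pm)^t$. So if $\partial_x\cM\le\mu I$, the positive parts $R_\pm$ of the measures $p_\pm$ are functions, and $R_\pm\le C\mu$.

Below, $\Lambda$ is a large constant determined by a compact convex set containing the states in question. It exceeds all wave speeds there. Lemma \ref{shock}(ii) gives $\eta_t+(uv\ln u)_x\le g\ln u$. Hence
\begin{equation}\label{en}
\int\eta(U(x,t))\,dx+\int_0^t\!\!\int u(u-1)\ln u\,dx\,ds\le\int\eta(U_0)\,dx.
\end{equation}
Subtracting from $\eta$ its tangent plane at $U_*$ and integrating over a trapezoid gives
\begin{equation}\label{rel}
\int_J|U(x,t)-U_*|^2dx\le Ce^{Ct}\int_{J+[-\Lambda t,\Lambda t]}\big(|U_0-U_*|^2+t|g(u_*)|\big)dx.
\end{equation}
In particular, compact support of $U-U_e$ persists. Combine \eqref{rel} with \eqref{loc}, optimize over $r\le t$, and increase $\Lambda$ by one. This yields
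\begin{equation}\label{osc}
|U(x\pm,t)-U_*|\le C\Big(t+\sup_{|y-x|\le\Lambda t}|U_0(y)-U_*|^2\Big)^{1/3},\qquad 0<t\le1.
\end{equation}

\begin{lemma}\label{minp}
A semiconcave solution with continuous data satisfies
\[
w(x,t)\ge\min_{[x-\Lambda t,x]}w(U_0)-C_1t,\qquad z(x,t)\ge\min_{[x,x+\Lambda t]}z(U_0)-C_1t,
\]
where $C_1$ depends only on a compact subset of $\{u>0\}$ containing its values.
\end{lemma}

\begin{proof}
Take $C_1\ge\sup|w_ug|$ and a constant $m$. Let $\psi=(m-C_1t-w)_+$ and $\rho=e^{kv}$, with $k$ large. The diffuse parts satisfy $\psi_t+a\psi_x\le0$ and
\[
\rho_t+(a\rho)_x=\rho\Big\{\frac{2a}{a+b}\,p_++\Big(k(a+b)+\frac v{a+b}\Big)p_-\Big\}\le C\rho .
\]
At a $2$-shock, $[(a-s)\rho\psi]\le0$ by the Lax condition. At a $1$-shock the same holds, because $[\psi]\le0$ by Lemma \ref{shock}(i), and $[(a-s)\rho]\le0$ for large $k$. Thus $(\rho\psi)_t+(a\rho\psi)_x\le C\rho\psi$. Integrate over $x_1+\Lambda t<x<x_2$. Since $0<a<\Lambda$, $\psi$ vanishes there if it does initially. Reflection gives the bound for $z$.
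\end{proof}

\section{One-sided estimates and global existence}

\subsection{Approximate Solutions}
Let $D(u)=\operatorname{diag}(1,u)=\partial_v\cM$. For $0<\kappa\le\frac14$ and $B\ge4$ put
\[
K(\kappa,B)=\{U:\ u\ge\kappa(1+v^2),\ \|\cM(U)\|\le B\},
\]
where $\|\cdot\|$ is the operator norm. We shall propagate the inequality
\begin{equation}\label{os}
\partial_x\cM(U)\le\mu(u,t)D(u),\qquad \mu(u,t)=N(t)(B/u)^\ve,
\end{equation}
where $N'=-\ve N(N-2)$ and $N(0)\ge2$. Thus $2\le N(t)\le2+1/(\ve t)$.

\begin{lemma}\label{scheme}
There is $c_\kappa>0$ such that the following holds for $0\le\ve\le c_\kappa/\ln B$. Let $U_0$ take values in $K(2\kappa,B/2)$, equal $U_e$ outside a bounded set, and satisfy \eqref{os} at $t=0$. Then there is a solution on $[0,T_0]$ with values in $K(\kappa,B)$ that satisfies \eqref{os}. The time $T_0>0$ depends only on $\kappa$, $B$ and an upper bound for $N(0)$.
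\end{lemma}

\begin{proof}
Let $h$ be small and $\tau=h/(2\Lambda)$. On the cell $|x-jh|<h/2$ the approximate solution is $(v_j+\mu_j(x-jh),u_j)$, with $\mu_j=\mu(u_j,t)$. Its end values are $U_j^\pm=(v_j\pm h\mu_j/2,u_j)$, and either of them determines the cell. We maintain
\begin{equation}\label{ord}
U_j^+\succeq U_{j+1}^-\quad\text{for all }j,
\end{equation}
which says that this sawtooth function satisfies \eqref{os}. Lemma \ref{shock}(iii) then supplies middle states $U_{j+1/2}$ and shock speeds $s^-_{j+1/2}<0<s^+_{j+1/2}$. Let $\zeta_n$ be independent and uniform on $(-\Lambda,\Lambda)$. The $n$th time step has two parts.
\begin{itemize}
\item \emph{Sampling.} If $0<\zeta_n<s^+_{j-1/2}$, replace cell $j$ by the cell with left end value $U_{j-1/2}$. If $s^-_{j+1/2}<\zeta_n<0$, replace it by the cell with right end value $U_{j+1/2}$. Otherwise leave it unchanged.
\item \emph{Growth.} Keep $v_j$ fixed, and solve $\dot u_j=f(u_j,t)$ for a time $\tau$, where $f=u(1-u-\mu(u,t))$.
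\end{itemize}

\emph{Step 1: initial values.} Put $u_j=u_0(jh+)$ and $v_j=v_0(jh+)-c_j$, with $c_j\ge0$. Let $V_j=TV(u_0;[jh,jh+h])$. Integrating \eqref{os} gives
\[
\cM(U_{j+1}^-)-\cM(U_j^+)\le\big\{C(h+c_j)V_j-(c_{j+1}-c_j)\big\}D(u_{j+1}).
\]
Take $c_j=0$ far to the left and make the braces vanish. Then \eqref{ord} holds. By \eqref{loc}, $\sum V_j$ is bounded, so $c_j=O(h)$.

\emph{Step 2: range.} A middle state lies between two old end values in the order $\succeq$. It is also behind a shock whose front state is an old end value. By Lemma \ref{shock}(i), one time step therefore raises $\sup\|\cM\|$ and lowers $\inf(u-\kappa v^2)$ by at most $Ch$. As long as \eqref{ord} holds, all states stay in $K(\kappa,B)$ up to a time $T_0$ as in the statement. For a shock between such states, $\bar a/\bar b+\bar b/\bar a=2+\bar v^2/\bar u\le2+1/\kappa$. Hence
\begin{equation}\label{speed}
C_\kappa^{-1}\le s^2/\max(u_L,u_R)\le C_\kappa .
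\end{equation}

\emph{Step 3: sampling preserves \eqref{ord}.} By reflection take $\zeta_n>0$, and mark new values with a hat. Clearly $U_j^+\succeq\hat U_{j+1}^-$. It suffices to show $\hat U_j^+\succeq U_j^+$ when cell $j$ is replaced. Let $(U_L,U_R)=(U_{j-1/2},U_j^-)$, a $2$-shock of speed $s$. Put $d=v_L-v_R$ and $\rho=u_L/u_R\in[1,B/\kappa]$. Then
\[
\cM(\hat U_j^+)-\cM(U_j^+)=\begin{pmatrix}d-h\alpha&sd\\sd&s^2d+h\gamma\end{pmatrix},
\]
where $\alpha=\mu(u_L)(\rho^\ve-1)$ and $\gamma=u_L\mu(u_L)(1-\rho^{\ve-1})$. The determinant is $h(d\gamma-ds^2\alpha-h\alpha\gamma)$. For small $c_\kappa$,
\[
\rho^\ve-1\le2\ve\ln\rho\le2\ve\big(1+\ln(B/\kappa)\big)(1-\rho^{-1}),\qquad
1-\rho^{\ve-1}\ge\tfrac12(1-\rho^{-1}).
\]
With \eqref{speed} this gives $s^2\alpha\le\gamma/2$, after decreasing $c_\kappa$. Also $\alpha\le Cd$, so $h\alpha\le d/2$ for small $h$. The matrix is therefore nonnegative.

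\emph{Step 4: growth preserves \eqref{ord}.} Now let $(U_L,U_R)=(U_j^+,U_{j+1}^-)$. Since
\[
\frac d{dt}\ln\mu_j=\ve(1+u_j+\mu_j-N)\ge0,
\]
we have $\dot v_L\ge0\ge\dot v_R$. The sign of $u_L-u_R$ is constant. If $u_L=u_R$, we are done. Otherwise \eqref{ord} can fail only after a time at which $\Delta=\det(\cM(U_L)-\cM(U_R))$ vanishes. At that time the pair is a shock, and its speed $s$ has the sign of $u_L-u_R$. With $e_{L,R}=s^2+u_{L,R}$, \eqref{RH} gives
\[
\frac{\dot\Delta}{v_L-v_R}=e_L\dot v_L-e_R\dot v_R-\frac{e_Le_R}s\Big(\frac{f(u_L)}{e_L}-\frac{f(u_R)}{e_R}\Big).
\]
For $u$ between $u_L$ and $u_R$,
\[
(s^2+u)^2\,\partial_u\frac f{s^2+u}=s^2(1-2u)-u^2-\mu\big(s^2-\ve(s^2+u)\big)<0,
\]
because $\mu\ge2$, and $\ve(s^2+u)\le s^2/2$ by \eqref{speed}. Hence $\dot\Delta>0$, and \eqref{ord} persists.

\emph{Step 5: convergence.} Let $d_{j+1/2}=v_j^+-v_{j+1}^-\ge0$. By telescoping, the sum of these numbers over a bounded interval is bounded independently of $h$ and of the $\zeta_n$. Put $o_j=h+d_{j-1/2}+d_{j+1/2}$. One step changes $U_j=(v_j,u_j)$ by $O(o_j)$. Helly's theorem gives, for every realization, a subsequence converging in $L^1_{\rm loc}$ uniformly in $t$. The limit is continuous in $t$ with values in $L^1_{\rm loc}$, and satisfies \eqref{os}.

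A shock of speed $s$ is sampled with probability $|s|\tau/h$. Use the Rankine--Hugoniot relations and $F(U_j^+)-F(U_j^-)=(0,h\mu_ju_j)$. The conditional expectation of the change in $U_j$ is then
\[
-\frac\tau h\big(F(U_{j+1/2})-F(U_{j-1/2})\big)+\tau(0,g(u_j))+O(\tau o_j).
\]
Multiply by $h\psi(jh,n\tau)$, with $\psi$ a test function, and sum by parts. We obtain the weak formulation up to $O(h)$ and a martingale with $O(1/h)$ increments of size $O(h)$. Its variance is $O(h)$. Along $h=2^{-k}$ it tends to zero almost surely, for a countable dense set of $\psi$. So almost every realization yields a weak solution.
\end{proof}

\subsection{Main Estimates}
If $\partial_x\cM\le\mu D(u)$ with $\mu$ constant, the argument for \eqref{loc} gives
\begin{equation}\label{sup}
|v(x)|\le\mu r+\frac1r\int_{x-r}^{x+r}|v|,\qquad
\|\cM(U(x))\|\le\int_{x-r}^{x+r}\Big(\frac{\|\cM\|}r+\mu(1+u)\Big).
\end{equation}

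\begin{lemma}\label{glob}
Let $U_0-U_e$ be bounded and compactly supported, with $\inf u_0>0$ and $\partial_x\cM(U_0)\le ND(u_0)$, $N\ge2$. Then there is a solution for all $t\ge0$ with
\[
\partial_x\cM\le ND(u),\qquad \|\cM\|\le B_1,\qquad u_t\ge-(N+B_1)u,
\]
where $B_1$ depends only on $N$ and a bound for $\int\eta(U_0)$.
\end{lemma}

\begin{proof}
Use Lemma \ref{scheme} with $\ve=0$. By \eqref{en}, the integrals of $v^2$ and $u$ over unit intervals are bounded. So \eqref{sup} with $r=1$ bounds first $v$ and then $\cM$. The inequality $(uv)_x\le Nu$ gives the bound for $u_t$. On any finite time interval the solution thus stays in a fixed set $K(2\kappa,B/2)$, and Lemma \ref{scheme} can be iterated with a fixed time step.
\end{proof}

For rough data we use the following condition: for some $c_0\in(0,2]$ and $\ell_0>0$,
\begin{equation}\label{H}
\max\{w(U_0(x)),z(U_0(y))\}\ge c_0\quad\text{whenever }x\le y\le x+\ell_0.
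\end{equation}
Note that $w\le0$ means $v\le-2\sqrt{u/3}$, and $z\le0$ means $v\ge2\sqrt{u/3}$. So \eqref{nv} says that $\max\{w(U_0(x-)),z(U_0(x+))\}>0$ at every $x$. By compactness it implies \eqref{H} for the right-continuous representative of $U_0$.

\begin{lemma}\label{layer}
Let $U_0-U_e$ be Lipschitz and compactly supported, with $|U_0|\le C_0$ and \eqref{H}. There is a semiconcave solution on an interval $[0,t_0]$, with values in a set $K(\kappa,B)$, such that $\partial_x\cM\le Ct^{-1}D(u)$. Here $\kappa,B,C$ depend only on $c_0,C_0$, and $t_0$ depends only on $c_0,C_0,\ell_0$.
\end{lemma}

\begin{proof}
Choose $L=L(C_0)$ with $w(U_0),z(U_0)\ge1-L$, and let
\[
\mathcal K=\{\min(w,z)\ge-L,\ \max(w,z)\ge c_0/2\}.
\]
If $a\ge4b$ then $z\le-a^{3/2}/4$, and symmetrically for $w$. Hence $\frac14\le a/b\le4$ outside a compact part of $\mathcal K$, and $\mathcal K\subset\{u\ge2\kappa(1+v^2)\}$ for some $\kappa$. Let $B$ be large, let $\ve=c_\kappa/\ln B$, and take $N(0)$ so large that \eqref{os} holds initially.

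Suppose that a solution satisfying \eqref{os} exists on $[0,t]$, $t\le t_0\le1$, with values in $K(\kappa,B)$. We claim that $U(\cdot,t)$ takes values in $K(2\kappa,B/2)$. In the next three bounds $C$ is independent of $B$ and $N(0)$. First, $\mu\le Ct^{-1}\ln B$. Second, $u_t+(uv)_x\le u$ and $|v|\le\sqrt{u/\kappa}\le\sqrt{B/\kappa}$ give
\[
\frac1t\int_{x-t}^{x+t}u(y,t)\,dy\le CB^{1/2}.
\]
Third, \eqref{sup} with $r=t$ gives $|v|\le CB^{1/4}$ and then $\|\cM\|\le CB^{3/4}$. Fix $B$ so that the last bound is at most $B/2$. By Lemma \ref{minp} and \eqref{H}, $U$ stays in $\mathcal K$ if $t_0$ is small. This proves the claim, so Lemma \ref{scheme} can be iterated up to $t_0$.
\end{proof}

The existence result needs no bound on the initial variation.

\begin{proposition}\label{exist}
Let $U_0-U_e\in L^1\cap L^\infty$, with $u_0>0$ and \eqref{H}. Then there is an admissible solution on $\R\times[0,\infty)$, and $\|U(\cdot,t)-U_e\|_\infty\to0$ as $t\to\infty$.
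\end{proposition}

\begin{proof}
Replace $U_0$ by $U_e$ for $|x|>n$, noting that $w(U_e)=z(U_e)=2$. Sample the result on a fine grid, chosen so that the resulting step function is close to it in $L^1$. Over a very short interval around each jump, join the values $(w',z')$ and $(w'',z'')$ by the broken line through $(\max(w',w''),\max(z',z''))$, with the corner at the jump. This does not decrease $w$ or $z$. We obtain uniformly bounded Lipschitz data $U_0^n$ that satisfy \eqref{H} with $c_0$ and $\ell_0/2$, and $\|U^n_0-U_0\|_1\to0$. If $U_0\in BV$, then also
\begin{equation}\label{tv0}
TV(U_0^n;J)\le C\,TV\big(U_0;J+(-\tfrac1n,\tfrac1n)\big)+o(1),
\end{equation}
uniformly in the interval $J$, with $C$ depending only on $c_0$ and $\|U_0\|_\infty$.

Apply Lemma \ref{layer} up to $t_0$ and Lemma \ref{glob} afterwards. The solutions $U^n$ are uniformly bounded. They satisfy $u^n\ge ce^{-Ct}$ and $\partial_x\cM\le C(1+t^{-1})D(u^n)$ uniformly in $n$. By \eqref{loc}, a subsequence converges in $L^1_{\rm loc}$, locally uniformly in $t>0$, to a weak solution $U$ with the same bounds and with \eqref{en}. Weak convergence to $U_0$ as $t\downarrow0$, together with \eqref{en} and the strict convexity of $\eta$, gives convergence in $L^2$.

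Now take $t_k\to\infty$ and any $x_k$. Let $U^*$ be a subsequential limit of $U(x+x_k,t+t_k)$. It is a bounded solution on $\R^2$. By \eqref{en}, $u^*\in\{0,1\}$, and $\|1-u^*\|_1$ and $\|v^*\|_2$ are bounded in time. The source vanishes, so $\int(1-u^*)\,dx$ is constant. Since $u^*_t\ge-Cu^*$, the function $u^*$ is nondecreasing in time. It is therefore independent of time. Now $v^*_t=-u^*_x$ and the boundedness of $v^*$ force $u_x^*=0$. Hence $u^*=1$, then $v_x^*=0$, and $v^*=0$. By \eqref{loc}, $U\to U_e$ uniformly. In particular $u$ has a positive lower bound for all time.
\end{proof}

\section{$L^1$ estimates and uniqueness}

\subsection{Solutions of Small Oscillation}
Let
\[
\Omega=\{t_0<t<t_1,\ x_-+\Lambda(t-t_0)<x<x_+-\Lambda(t-t_0)\}.
\]
Write $\Omega_t$ for its section at time $t$, and $\Omega^t$ for its part below that time. Fix a compact set $K\subset\{u>0\}$ and $U_*\in K$. Let $U_1,U_2$ be solutions such that
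\begin{equation}\label{near}
\partial_x\cM(U_i)\le\mu I,\qquad |U_i-U_*|\le\ve\le\ve_0\quad\text{in }\Omega,
\end{equation}
with $\mu\ge1$. In this subsection the small number $\ve_0$ and the constants $c,C$ depend only on $K$. In particular they do not depend on $\mu$.

Assume at first that, for almost every $t$, the two solutions have no common jump. By Fubini's theorem, this holds after translating $U_2$ in $x$ by almost any $h$. Define $\pi=(\pi_+,\pi_-)$ by \eqref{pi}, and put $L_\pm\rho=\rho_t+(\bar\lambda_\pm\rho)_x$. The first equation in \eqref{KS} allows us to define a measure $\nu$ by
\begin{equation}\label{nu}
L_\pm\pi_\pm=\pm(f+\nu),\qquad f=\frac{g(u_2)-g(u_1)}{\bar a+\bar b}.
\end{equation}
At a shock of either solution, $\bar\lambda_\pm-s$ is never negative on the left and positive on the right. Hence, for bounded $\rho\in BV$, a function $f_1$ and a measure $\nu_1$,
\begin{equation}\label{kato}
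L_\pm\rho=f_1+\nu_1\quad\Longrightarrow\quad L_\pm|\rho|\le f_1\operatorname{sgn}\rho+|\nu_1|.
\end{equation}
A subscript $i$ refers to $U_i$.

\begin{lemma}\label{L1}
With $\beta=\ve+|U_*-U_e|$,
\[
|\nu|(\Omega)\le C\ve\|\pi\|_{L^1(\Omega_{t_0})}
+C\sum_{i,\pm}\iint_\Omega|\pi_\pm|\big(\beta+\beta R_{i,\mp}+|\lambda_{2,\pm}-\lambda_{1,\pm}|R_{i,\pm}\big).
\]
\end{lemma}

\begin{proof}
Let $\partial_\pm$ be the diffuse part of $\partial_t+\bar\lambda_\pm\partial_x$. At a shock put $j_\pm=(\bar\lambda_\pm-s)\pi_\pm$. Let $m_\pm$ be the measure with diffuse part $|\pi_\pm||\partial_\pm\bar\lambda_\pm|$ and jump part $|[\bar\lambda_\pm]|\min(|j_\pm^L|,|j_\pm^R|)$. By the second equation in \eqref{KS}, the diffuse part of $(\bar a+\bar b)\nu$ is $-\sum\pi_\pm\partial_\pm\bar\lambda_\pm$. The jump part of $\nu$ is $[j_+]$, and $\sum[j_\pm]=\sum[\bar\lambda_\pm j_\pm]=0$. Expanding the last products from either side, we find
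\begin{equation}\label{num}
|\nu|\le C(m_++m_-).
\end{equation}
To estimate $m_+$, take a large constant $k$, then $\ve_0$ small, and set
\[
S=|a_1-a_2|+k\beta\sum_i\big(u_i-u_*-a_*(v_i-v_*)\big).
\]
Choose $C_2$ so that $\Phi=C_2\ve-S$ lies between $\ve$ and $C\ve$.

\emph{Diffuse part.} Since $\chi_{\bar a}(U_1)+\chi_{\bar a}(U_2)=0$, \eqref{chi} gives
\begin{equation}\label{mid}
\bar a-a_1=\vartheta(a_2-a_1),\qquad \tfrac14\le\vartheta\le\tfrac34.
\end{equation}
Insert \eqref{dif} in $\partial_+S$. The term $|a_1-a_2|$ gives $p_{i,+}$ the coefficient $-2a_i|\bar a-a_i|/(a_i+b_i)$, and gives $p_{i,-}$ a coefficient $O(\beta)$. The sum gives them the coefficients $O(k\beta\ve|\bar a-a_i|)$ and $-k\beta(\bar a+b_i)(a_*+b_i)$. The source contributes $O(\beta)$. On the other hand,
\[
|\partial_+\bar a|\le C\sum_i\big(|\bar a-a_i||p_{i,+}|+\beta|p_{i,-}|+\beta\big).
\]
Since $-p=|p|-2R$, we obtain
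\[
\partial_+S\ge c|\partial_+\bar a|-C\mathcal E,\qquad
\mathcal E=\sum_i\big(\beta+\beta R_{i,-}+|a_2-a_1|R_{i,+}\big).
\]

\emph{Jump part.} Consider a shock of $U_1$, say, and put $d=-[v_1]$. We claim
\begin{equation}\label{jump}
[\Phi(\bar a-s)|\pi_+|]\le-c|[\bar a]|\min(|j_+^L|,|j_+^R|)+C\ve|[j_+]|.
\end{equation}
If $\bar a^L\ge s\ge\bar a^R$, the left side is at most $-\ve(|j^L_+|+|j_+^R|)$, which suffices. Otherwise $\bar a-s$ has the same sign $\sigma$ on both sides, and it suffices to show $\sigma[S]\ge c|[\bar a]|$.

For a $1$-shock we have $\sigma=1$, $[u_1-a_*v_1]\ge cd$ and $|[a_1]|+|[\bar a]|\le C\beta d$. So the inequality holds for large $k$. For a $2$-shock with $\sigma=1$, \eqref{RH} gives $\chi_s(U_2)>\chi_s(U_1^L)>0$. Thus $0<a_1^L-s\le2(a_2-s)$, and
\[
\big[|a_1-a_2|\big]\ge s-a_1^R\ge cd .
\]
For a $2$-shock with $\sigma=-1$ we have $\chi_s(U_2)<\chi_s(U_1^R)<0$, and likewise $-[|a_1-a_2|]\ge a_1^L-s\ge cd$. In both cases the rest of $[S]$ is $O(k\beta\ve d)$. This proves \eqref{jump}.

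Together the two parts give
\[
L_+(\Phi|\pi_+|)\le-c\,m_++C\ve(|f|+|\nu|)+C|\pi_+|\mathcal E.
\]
Integrate over $\Omega$, where the lateral fluxes are outgoing. Add the reflected estimate for $m_-$, use \eqref{num}, and absorb $C\ve|\nu|(\Omega)$.
\end{proof}

\begin{lemma}\label{stab}
Assume \eqref{near}, with common jumps allowed. Then
\[
\|U_2-U_1\|_{L^1(\Omega_t)}\le A\|U_2-U_1\|_{L^1(\Omega_{t_0})},\qquad
TV(U_i;\Omega_t)\le A\,TV(U_i;\Omega_{t_0}),
\]
where

{\rm(a)} $A=Ce^{C\mu(t-t_0)}$ in general;

{\rm(b)} $A=C$ if $t_1-t_0$ and both $TV(U_i;\Omega_{t_0})$ are at most a constant $\ve_1(K)>0$.
\end{lemma}

\begin{proof}
For bounded $\rho$ of compact support in $\R^2$ and a bounded speed $\lambda$, set
\[
\mathcal N(\rho,\lambda)=\operatorname*{ess\,sup}_t\|\rho(\cdot,t)\|_1+|\rho_t+(\lambda\rho)_x|(\R^2).
\]
We use the standard interaction inequality
\begin{equation}\label{bil}
\Big|\iint(\lambda-\lambda')\rho\rho'\,dx\,dt\Big|\le\mathcal N(\rho,\lambda)\,\mathcal N(\rho',\lambda').
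\end{equation}
It follows by mollifying the densities and fluxes, and differentiating $\iint_{x<y}\rho(x,t)\rho'(y,t)\,dx\,dy$ in time.

Suppose that $t_1-t_0\le1$ and that there are no common jumps. Put
\[
Z(t)=\|\pi\|_{L^1(\Omega_{t_0})}+|\nu|(\Omega^t),\qquad
Y_i(t)=\sum_\pm\mathcal N(R_{i,\pm}1_{\Omega^t},\lambda_{i,\pm}).
\]
Let $\rho$ be the positive or negative part of $\pi_\pm$. By \eqref{kato}, $L_\pm\rho\le C|\pi|+|\nu|$, so Gronwall's inequality gives $\|\pi\|_{L^1(\Omega_t)}\le CZ(t)$. The measure $L_\pm(\rho1_{\Omega^t})$ has integral zero, and its positive part has mass at most $CZ(t)$. Hence
\begin{equation}\label{NZ}
\mathcal N(\rho1_{\Omega^t},\bar\lambda_\pm)\le CZ(t).
\end{equation}

Speeds of different families are separated. So \eqref{bil} bounds $\iint_{\Omega^t}|\pi_\pm|R_{i,\mp}$ by $CZ(t)Y_i(t)$. Next, $a_2-a_1=\gamma\pi_++O(|\pi_-|)$ with $\gamma>0$, by \eqref{chi}. With \eqref{mid} this gives
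\[
|a_2-a_1||\pi_+|\le C(-1)^{i+1}(\bar a-a_i)\pi_++C|\pi_-|.
\]
Thus \eqref{bil} gives the same bound for $\iint_{\Omega^t}|a_2-a_1||\pi_+|R_{i,+}$, and for its reflection. In Lemma \ref{L1}, use these bounds below a time $t'\le t$, and $R_{i,\pm}\le C\mu$ above it. The result is
\begin{equation}\label{Z}
Z(t)\le C\|\pi\|_{L^1(\Omega_{t_0})}+C\big\{t-t_0+Y_1(t')+Y_2(t')+\mu(t-t')\big\}Z(t).
\end{equation}
This also holds for the pair $U_1$, $U_2(\cdot+h)$ on $\Omega\cap(\Omega-h)$, with the same $Y_i$, since the densities in \eqref{bil} need not have the same support. We let $h\downarrow0$ through values for which there are no common jumps. Variation bounds follow by taking $U_2=U_1$ and dividing by $h$.

For (a), take $t'=t_0$ and iterate over time steps of length $c/\mu$.

For (b), consider the pair $U_i$, $U_i(\cdot+h)$, and call its functional $Z_h$. By \eqref{pi}, $(\pi_\pm)_+/h$ is bounded, and it tends almost everywhere to $R_{i,\pm}$. Lower semicontinuity and \eqref{NZ} give $Y_i(t)\le C\liminf Z_h(t)/h$. Put $V_i=TV(U_i;\Omega_{t_0})$, and let $c_1$ be small. If $Y_i(t')\le c_1$ and $t-t'\le c_1/\mu$, then \eqref{Z} gives $Z_h(t)\le ChV_i$. Therefore $Y_i(t)\le CV_i\le c_1$, provided $\ve_1$ is small. By induction from $Y_i(t_0)=0$, these bounds hold up to $t_1$. Now \eqref{Z} with $t'=t$ proves (b).
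\end{proof}

\subsection{Uniqueness with Large Shocks}

\begin{lemma}\label{large}
Two semiconcave solutions with the same data, satisfying $\int\eta(U_0)<\infty$, coincide.
\end{lemma}

\begin{proof}
By continuity in time it suffices to prove this for a short time. By \eqref{loc}, $U_0$ is locally BV and tends to $U_e$ at infinity. Hence finitely many points $x_k$ divide $\R$ into open intervals on which its oscillation is as small as we wish. By \eqref{osc} and Lemma \ref{stab}(a), the solutions agree for a short time outside the cones $|x-x_k|\le\Lambda t$. We treat one cone, with $x_k=0$, $U_L=U_0(0-)$ and $U_R=U_0(0+)$. Let $U_M$ be given by Lemma \ref{shock}(iii).

\emph{Step 1: values near the vertex.} Let $U$ be either solution. Define $\phi$ by $\phi_x=v$, $\phi_t=-u$ and $\phi(0,0)=0$. Its Hessian has entries $v_x$, $-u_x$ and $(uv)_x-g$, so $\phi$ is concave up to a quadratic. Thus $\phi(\sigma x,\sigma t)/\sigma$ converges as $\sigma\downarrow0$. The gradients converge almost everywhere, and locally uniformly on open sets where the limit is affine. Hence $U(\sigma x,\sigma t)\to V(x/t)$. This limit solves the system without source, $\cM(V)$ is nonincreasing, and the end states are $U_L,U_R$ by \eqref{osc}.

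For $y=x/t>0$ we have $du=y\,dv\le0$ along $V$, so $a(V(y))-y$ is strictly decreasing. By the equation, $dV$ is carried there by the set where $a(V(y+))\le y\le a(V(y-))$. This set has at most one point. The same reasoning applies for $y<0$, and no shock is stationary. So $V$ is the two-shock solution with middle state $U_M$.

Let $U'$ be a limit value of $U(x,t)$ as $(x,t)\to(0,0)$ with $x\ge0$. Comparison with points just left of the $t$-axis, and with $(x+2\Lambda t,t)$, gives $U_M\succeq U'\succeq U_R$. Since $\cM(U_M)-\cM(U_R)$ has rank at most one, $\cM(U')=\tau\cM(U_M)+(1-\tau)\cM(U_R)$ for some $\tau\in[0,1]$. The last entry of $\cM$ is the product of the entries of its first row. Hence $\tau(1-\tau)(u_M-u_R)(v_M-v_R)=0$, and $U'\in\{U_M,U_R\}$.

We conclude that, in a small rectangle $Q=(-r,r)\times(0,r')$, both solutions take values in small disjoint balls around the distinct states among $U_L,U_M,U_R$. Only $U_M,U_R$ occur for $x\ge0$, and only $U_L,U_M$ for $x\le0$. We take $r'/r$ small.

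\emph{Step 2: a multiplier.} For any $\vartheta\in[0,1]$,
\[
u_2v_2-u_1v_1=\hat u(v_2-v_1)+\hat v(u_2-u_1),
\]
where $\hat u=\vartheta u_1+(1-\vartheta)u_2$ and $\hat v=(1-\vartheta)v_1+\vartheta v_2$. Let $\vartheta(U_1,U_2)$ be constant on each product of two balls. Choose it so that, at the centers, $\hat v$ is the point between $v_1$ and $v_2$ nearest to $0$. Then $-b_i<\hat v<a_i$ for $i=1,2$, uniformly if the balls are small. We claim that in $Q$
\begin{equation}\label{mult}
(1/\hat u)_t+(\hat v/\hat u)_x\le C-c\,m,\qquad m=|\partial_xU_1|+|\partial_xU_2|.
\end{equation}
In the diffuse part, the coefficient of $p_{1,\pm}$ is
\[
\hat u^{-2}\big\{(1-\vartheta)\hat u+\vartheta\lambda_{1,\pm}(\lambda_{1,\pm}-\hat v)\big\}\ge c .
\]
The same holds for $U_2$, and $p_{i,\pm}\le C-|p_{i,\pm}|$. For a shock within one ball, integrate this expression along the segment joining its states, with $s$ in place of $\lambda_{1,\pm}$.

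For a shock from the ball of $U_M$ to that of $U_R$, it suffices by continuity to compute at the centers. By \eqref{RH}, $(\hat v-s)/\hat u$ equals
\[
-\frac{u_R}{su_M},\qquad-\frac1s,\qquad-\frac{u_M}{su_R}
\]
when two, one or none of $U_1,U_2$ equal $U_M$, respectively. These numbers strictly decrease. The case $x<0$ is symmetric, and a common jump is split into two successive jumps. This proves \eqref{mult}.

\emph{Step 3: energy.} Let $(\xi,\zeta)=\int_{-r}^x(U_2-U_1)\,dy$. Then
\[
\xi_t+\zeta_x=0,\qquad \zeta_t+\hat u\xi_x+\hat v\zeta_x=H:=\int_{-r}^x(1-u_1-u_2)\zeta_y\,dy,
\]
and by \eqref{mult}
\[
\Big(\xi^2+\frac{\zeta^2}{\hat u}\Big)_t+\Big(2\xi\zeta+\frac{\hat v\zeta^2}{\hat u}\Big)_x\le C\zeta^2+C|\zeta H|-c\,\zeta^2m .
\]
Integration by parts and \eqref{loc} give $|H|\le C|\zeta|+C(\int_{-r}^x\zeta^2\,dm)^{1/2}$. Integrate over $-r<x<r-\Lambda t$, enlarging $\Lambda$ if necessary. The last term absorbs the nonlocal part of $H$. Gronwall's inequality gives $\xi=\zeta=0$.
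\end{proof}

\section{Bounds on the Total Variation}

Assume \eqref{nv}, and let $U=\lim U^n$ be the solution of Proposition \ref{exist}. Constants may now depend on the data.

\subsection{Finite Times}

\begin{lemma}\label{finite}
$TV\,U(\cdot,t)+\|U(\cdot,t)-U_e\|_1$ is bounded on every interval $[0,T]$.
\end{lemma}

\begin{proof}
Choose finitely many points $x_k$ such that $U_0$ has variation at most a small $\delta$ on each complementary open interval. By \eqref{tv0} and \eqref{osc}, Lemma \ref{stab}(b) applies to $U^n$ on trapezoids over these intervals, shortened by $1/n$. It does so up to a time $t_1>0$ independent of large $n$. In the limit, $U(\cdot,t)$ has variation at most $C\delta$ on each component of the complement of $\bigcup[x_k-\Lambda t,x_k+\Lambda t]$. On $|x-x_k|\le2\Lambda t$ its variation is bounded by \eqref{loc} and \eqref{ol}.

On $[t_1,T]$ the solution is semiconcave. By \eqref{rel} and \eqref{loc}, it tends to $U_e$ uniformly as $|x|\to\infty$. Use Lemma \ref{stab}(a) for large $|x|$, and \eqref{loc} elsewhere. Finally $|U_t|\le C|U_x|+C|u-1|$, and Gronwall's inequality on bounded intervals gives the $L^1$ bound.
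\end{proof}

\subsection{Redistribution of Dissipation}
Put $\tu=u-1$, $W=(v-\Theta,\tu)$ and
\[
E(t)=TV\,W(\cdot,t),\qquad \omega(t)=t^{-1/2}+\sup_{s\ge t}\|U(\cdot,s)-U_e\|_\infty .
\]
By Proposition \ref{exist}, $\omega(t)\to0$. Fix a real Schwartz function $\varphi$ of integral one whose Fourier transform has compact support. Let $P$ be convolution with $\varphi_\ell=\ell^{-1}\varphi(\cdot/\ell)$. Let $k$ be the integrable function with $k'=\delta_0-\varphi_\ell$, where $\delta_0$ is the Dirac mass. Then
\begin{equation}\label{hp}
\|k\|_1\le C\ell,\qquad TV\,k\le C,\qquad\|(1-P)\psi\|_1\le C\ell\,TV\psi .
\end{equation}

\begin{lemma}\label{high}
There is $T_1$ such that, for every sufficiently small $\ell$ and all large $t$,
\[
E(t)\le\frac14\sup_{[t-T_1,t]}E+C\sup_{[t-T_1,t]}\|PW_x\|_1+C\omega(t-T_1)\,t^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $t_0=t-T_1\ge1$, $\ve=\omega(t_0)$ and $\bar E=\sup_{[t_0,t]}E$. Until the last sentence of the proof, $C$ is independent of $T_1\ge1$ and $\ell\le1$. Write $\delta\psi=\psi(\cdot+h)-\psi$.

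Apply Lemma \ref{L1} to $U$ and $U(\cdot+h)$ on $\R\times(t_0,t)$, with $U_*=U_e$. Here $\beta=\ve$, $R_{i,\pm}\le C$ and $\|\pi\|_1\le Ch(\bar E+t_0^{-1/2})$. So $\nu$ has mass at most $CT_1\ve h(\bar E+t_0^{-1/2})$. Also
\[
\pi_\pm=\tfrac12(\delta v\pm\delta u)+O(\ve|\pi|),\qquad f=-\tfrac12(\pi_+-\pi_-)+O(\ve|\pi|).
\]
Define
\[
\pi'_\pm=\pi_\pm-\tfrac12\delta\Theta,\qquad\zeta=k*\delta(v-\Theta),\qquad\hat\pi_\pm=\pi_\pm'\mp\tfrac14\zeta.
\]
We have $\zeta_x=(1-P)\delta(v-\Theta)$ and $\zeta_t=-(1-P)\delta u-k*\delta\Theta_t$. Hence
\[
\zeta_t\pm\zeta_x=\pm2\pi'_\mp+O\big(\ve|\pi|+|P\delta W|+|k*\delta\Theta_t|\big).
\]
This cancels the coupling in \eqref{nu}, and we get $L_\pm\hat\pi_\pm=-\frac12\hat\pi_\pm+\nu_\pm$. To estimate $\nu_\pm$, use $\bar\lambda_\pm=\pm1+O(\ve)$ and the bounds
\begin{gather*}
\|\zeta\|_1\le C\ell h\bar E,\qquad\|\zeta\|_\infty+\|\delta\Theta\|_\infty\le C\ve h,\\
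\|\delta\Theta_t\|_1+\|\delta\Theta_x\|_1\le Ch/t_0,\qquad TV\bar\lambda_\pm\le C(\bar E+t_0^{-1/2}).
\end{gather*}
They show that the mass of $\nu_\pm$ on the strip is at most $CT_1h\mathcal B$, where
\[
\mathcal B=(\ve+\ell)\bar E+\ve t_0^{-1/2}+\sup_{[t_0,t]}\|PW_x\|_1.
\]
Moreover $\hat\pi_\pm$ differs from $\frac12\delta(v-\Theta\pm u)$ by at most $Ch\mathcal B$ in $L^1$. Apply \eqref{kato}, integrate, divide by $h$ and let $h\downarrow0$. This gives
\[
E(t)\le Ce^{-T_1/2}\bar E+CT_1\mathcal B.
\]
Choose $T_1$ large, then $\ell$ small, then $t$ large.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It remains to prove the decay estimates. We have
\[
v_t+\tu_x=0,\qquad\tu_t+v_x+\tu=q:=-(\tu v)_x-\tu^2.
\]
Let $G$ have Fourier transform $(e^{\sigma_+t}-e^{\sigma_-t})/(\sigma_+-\sigma_-)$, where $\sigma_\pm=\frac12(-1\pm\sqrt{1-4\xi^2})$. By Lemma \ref{finite} and Duhamel's formula,
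\begin{equation}\label{duh}
\begin{aligned}
v&=(G+G_t)*v_0-G_x*\tu_0-\int_0^tG_x(t-s)*q(s)\,ds,\\
\tu&=-G_x*v_0+G_t*\tu_0+\int_0^tG_t(t-s)*q(s)\,ds.
\end{aligned}
\end{equation}
Fix a small $\ell$. Near $\xi=0$ we have $\sigma_+=-\xi^2+O(\xi^4)$ and $\sigma_+-\sigma_-=1+O(\xi^2)$. On the rest of the support of $\hat\varphi_\ell$, the symbol and its derivatives decay exponentially in $t$. The inequality $\|\psi\|_1^2\le C\|\hat\psi\|_2\|\hat\psi'\|_2$ therefore gives
\begin{equation}\label{green}
\begin{aligned}
\|\partial_x^j\partial_t^lPG(t)\|_1&\le C(1+t)^{-j/2-l},\\
\|\partial_x^jP(G(t)-\Gamma(t+1))\|_1&\le C(1+t)^{-j/2-1}.
\end{aligned}
\end{equation}

Let $X=E+\|\tu+\Theta_x\|_1$ and $d(t)=\|\tu\|_2^2$. By \eqref{en}, $d\in L^1(0,\infty)$. By \eqref{hp}, $X\le2E+\|P(\tu+\Theta_x)\|_1+C/t$. Now Lemma \ref{high}, \eqref{duh} and \eqref{green} give, for large $t$,
\begin{equation}\label{X}
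X(t)\le\frac12\sup_{[t-T_1,t]}X+\frac{C\omega(t-T_1)}{\sqrt t}
+C\int_0^t\Big\{\frac{\|\tu v(s)\|_1}{(1+t-s)^{3/2}}+\frac{d(s)}{1+t-s}\Big\}ds .
\end{equation}

We use \eqref{X} twice. First let $Q(t)=1+\sup_{s\le t}(1+s)^{1/2}X(s)$, which is finite by Lemma \ref{finite}. For $s\le t$,
\[
\|\tu(s)\|_1+\|\tu(s)\|_\infty\le CQ(t)(1+s)^{-1/2},\qquad d(s)\le CQ(t)(1+s)^{-1/2}d(s)^{1/2}.
\]
The integral over $[0,t/2]$ is at most $CQ(t)/t$. By the Cauchy--Schwarz inequality, the integral over $[t/2,t]$ is at most
\[
CQ(t)\,t^{-1/2}\Big\{\omega(t/2)+\Big(\int_{t/2}^\infty d\Big)^{1/2}\Big\}=o(t^{-1/2})\,Q(t).
\]
Hence $(1+t)^{1/2}X(t)\le\frac34Q(t)$ for large $t$, and $Q$ is bounded.

It follows that $\omega(t)\le Ct^{-1/2}$, $\|\tu v\|_1\le C(1+t)^{-1}$ and $d\le C(1+t)^{-1/2}X$. Let $Q_1(t)=\sup_{s\le t}(1+s)X(s)$. The same splitting in \eqref{X} gives
\[
(1+t)X(t)\le C+\big(\tfrac12+Ct^{-1/2}\ln t\big)Q_1(t)
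\]
for large $t$. This proves \eqref{m1}, and also $d\le C(1+t)^{-3/2}$. By \eqref{hp}, \eqref{duh} and \eqref{green},
\[
\|v-\Theta\|_1\le\frac C{\sqrt{1+t}}+C\int_0^t\Big\{\frac{(1+s)^{-1}}{1+t-s}+\frac{(1+s)^{-3/2}}{\sqrt{1+t-s}}\Big\}ds\le\frac C{\sqrt{1+t}},
\]
which is \eqref{m2}. Finally, $\|\theta_x\|_1=|M|/\sqrt{\pi(t+1)}$, and for $j=0,1$
\[
\|\partial_x^j(\Theta-\theta)\|_1\le C(1+t)^{-j/2}\int|v_0(y)|\min\Big(1,\frac{|y|}{\sqrt{1+t}}\Big)dy.
\]
The remaining assertions follow. \qed

\medskip
For small data as in \cite{CZ}, the constants in Lemmas \ref{glob} and \ref{layer} are uniform. The amplitude of $U-U_e$ then stays small, by \eqref{osc} for short times and by \eqref{en} and \eqref{loc} afterwards. So the uniqueness statement in \cite{CZ} identifies $U$ with the solution constructed there.

\subsection{Proof of Theorem \ref{uniq}}
Uniqueness in (a) is Lemma \ref{large}. Suppose $\partial_x\cM(U_0)\le CI$. In Proposition \ref{exist}, take instead $U_0^n=U_0$ on $[-n,n]$, joined affinely to $U_e$ over two unit intervals, and use only Lemma \ref{glob}. The limit is semiconcave. Since \eqref{tv0} still holds, the rest of the proof is unchanged.

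For (b), let two admissible solutions satisfy \eqref{tame}, with a common $r$. For small $t$, both are within $C\delta_1$ of the mean of $U_0$ on each interval $(x-r,x+r)$, and this mean lies in $K$. Apply Lemma \ref{stab}(b) with base time $t_0\downarrow0$. Its constant does not depend on $\mu$, so the solutions agree for a short time. Lemma \ref{large} applies afterwards.

Now let all jumps of $U_0$ be smaller than $\delta_2$. For some $r>0$, $U_0$ has variation at most $2\delta_2$ on every interval of length $6r$. If $\delta_2$ is small, \eqref{H} holds with $c_0$ depending only on $K$. By Lemma \ref{layer}, for a short time the constant in \eqref{osc} for $U^n$ also depends only on $K$. Hence \eqref{tv0} and Lemma \ref{stab}(b) bound the left side of \eqref{tame} by $C(K)\delta_2<\delta_1$. \qed

\subsection{Proof of Proposition \ref{ex}}
Let $J_k=(\frac1{k+1},\frac1k)$, with midpoint $x_k$. Put $u_0=2k^{-2}$ on the left half of $J_k$, $u_0=k^{-2}$ on the right half, and $u_0=1$ elsewhere. Then $u_0\in BV$. Fix $k$, let $t$ be small, and set
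\[
L=t/k,\qquad\sigma=\int_0^t\|v(\cdot,s)\|_{L^\infty(J_k)}\,ds.
\]
We claim that $\sigma\ge cL$, with $c>0$ independent of $k$. We may assume $\sigma\le L$. Then $u\ge0$ and $u_t+(uv)_x\le u$ give $\int_{|x-x_k|<L}u\,dx\le Ck^{-2}L$ up to time $t$.

Let $\psi=\psi_0((x-x_k)/L)$, where $\psi_0\in C_c^\infty(-1,1)$ and $0\le\psi_0\le\psi_0(0)=1$. Then $\int u_0\psi'=k^{-2}$, and the second equation gives
\[
\int u(x,s)\psi'\,dx\ge k^{-2}(1-C\sigma/L-Ct),\qquad s\le t.
\]
By the first equation, the left side is $\frac d{ds}\int v\psi\,dx$. Integrating twice,
\[
\tfrac12L^2(1-C\sigma/L-Ct)\le\int_0^t\!\!\int v\psi\,dx\,ds\le2L\sigma .
\]
This proves the claim. The mean of $v$ over $J_k$ tends to zero as $t\downarrow0$. Therefore
\[
\liminf_{t\downarrow0}\frac1t\int_0^tTV(v(\cdot,s);J_k)\,ds\ge\frac ck,
\]
and the sum over $k$ diverges. \qed

\end{document}
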